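\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{section}

\newcommand{\phe}{\varphi}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rd}{\operatorname{red}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\centerline{\LARGE Modulus of a rational map}
\vspace{3pt}
\centerline{\LARGE into an arbitrary algebraic group}
\vspace{20pt}
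\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\phe\colon X\to G$ be a rational map from a normal variety to an algebraic group, both defined over a field $k$. When $k$ is perfect and $G$ is smooth, connected and commutative, Kato and Russell \cite{KR} attached to $\phe$ an effective divisor $\modu(\phe)$ on $X$. On a curve it is the modulus of Rosenlicht and Serre \cite{Se}. In characteristic $p>0$ their construction starts from an embedding of the unipotent part of $G$ in a sum of Witt vector groups, and their main theorem \cite[Thm.~3.3]{KR} says that the divisor does not depend on this embedding.

We extend the modulus and this theorem to every algebraic group over every field. A homomorphism preserves the modulus of all rational maps if and only if its kernel is proper. For affine $G$, the modulus is given by an explicit formula in any representation with finite kernel.

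Without commutativity, the coefficients of the modulus lie only in $\Z[1/p]$, and our main results determine their denominators. Take $k$ algebraically closed and $G$ smooth and connected. A non-zero coefficient has the form $1+s$, where $s$ is a number which we call the slope.
\begin{itemize}
\item If $s$ has denominator $N>1$, then $s\le(1+1/N)\bar s$, where $\bar s$ is the slope of the induced map to the quotient of $G$ by its centre. This is sharp for every $N$ (Thm.~\ref{thmB}).
\item For each $G$ we find the exact bound on the denominators (Thm.~\ref{thmC}). They are bounded if and only if every homomorphism $\Ga\to G$ is central. For odd $p$, the modulus is always integral if and only if every smooth connected subgroup of exponent $p$ is central. Some non-commutative groups have this property.
\end{itemize}
We also sharpen two other parts of \cite{KR}. Their Theorems 8.6 and 8.7 on field extensions become one exact formula, valid for all groups and all ramification indices (Thm.~\ref{thmD}). For commutative $G$ we give a normal form from which the modulus can be read off, and which determines the graded quotients of the filtration (Thm.~\ref{thmE}).

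The modulus of \cite{KR} underlies Russell's Albanese varieties with modulus \cite{Ru}. R\"ulling and Saito \cite{RS1,RS2} have since developed a non-logarithmic conductor for reciprocity sheaves, which include the smooth commutative groups over a perfect field. Our definition compares the two pull-backs of $\phe$ near the diagonal. This idea is due to Abbes and Saito, who applied it to Witt vectors in \cite[\S12]{AS}, and it is the basis of \cite{RS2}. Taylor expansions along a $p$-base are used in a similar way by Xiao \cite{Xi}. R\"ulling and Saito ask in \cite{RS2} for the image of the characteristic form. Cor.~\ref{graded} answers the logarithmic version of their question for commutative algebraic groups, at the generic point of a divisor.

Our results on denominators are of Hasse--Arf type. For Galois extensions, compare the breaks $a+b/p$ of Elder and Keating \cite{EK}, and the role of the $p$-torsion subgroup and of the constant $1+1/p$ in the work of Gundlach and Seguin \cite{GS}. We do not use these results.

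Slopes are introduced in \S2, and \S3 contains the definition of the modulus and the main theorems. Their proofs occupy \S4 (homomorphisms), \S5 (field extensions), \S6 (commutative groups) and \S\S7--8 (denominators).

\section{Slopes over a discrete valuation field}

\begin{para}\label{conv}
An algebraic group is a group scheme of finite type over $k$, and a variety is an integral separated $k$-scheme of finite type. We write $p$ for the characteristic exponent of $k$, so that $p=1$ in characteristic $0$.

The letter $K$ denotes a discrete valuation field with normalized valuation $v_K$, valuation ring $O_K\supset k$, maximal ideal $\fm$ and residue field $\kappa$. We always assume that $\kappa$ is separable over $k$. This is automatic if $k$ is perfect.

If $\Lambda\supset k$ is a valued field with $k\subset O_\Lambda$, the elements of the subgroup $G(O_\Lambda)\subset G(\Lambda)$ are called integral. Integrality is not affected by an extension of valued fields.
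\end{para}

\begin{para}\label{slope}
A \emph{pair} $(x,y)$ consists of a complete algebraically closed field $\Lambda$ with a real valuation $\nu$, and two embeddings $x,y\colon K\to\Lambda$ which agree on $k$ and satisfy $\nu\circ x=\nu\circ y=v_K$. Put
$$d(x,y)=\inf_{a\in K^\times}\nu\bigl(y(a)/x(a)-1\bigr).$$
For $\phe\in G(K)$ put $\Phi(x,y)=x(\phe)^{-1}y(\phe)\in G(\Lambda)$. Then
\begin{equation}\label{coc}
\Phi(x,y)\,\Phi(y,y')=\Phi(x,y').
\end{equation}
The \emph{slope} of $\phe$ is
$$s(\phe)=s_K(\phe)=\inf\{r>0\mid \Phi(x,y)\text{ is integral for all pairs with }d(x,y)\ge r\}.$$
The \emph{non-logarithmic slope} $s^\flat(\phe)$ is the infimum of the $r>1$ such that $\Phi(x,y)$ is integral whenever $\nu(y(a)-x(a))\ge r$ for all $a\in O_K$.
\end{para}

\begin{para}\label{coord}
A \emph{system of coordinates} for $K/k$ is a family $(t_i)_{i\in I}$, with $0\in I$, of the following kind: $t=t_0$ is a prime element, and the other $t_i$ are units such that the $d\bar t_i$ form a basis of $\Omega^1_{\kappa/k}$. We fix one.

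Since $\kappa/k$ is separable, it is formally smooth \cite[\S26]{Ma}. So $\kappa$ is formally \'etale over the polynomial ring $k[T_i\,;\,i\ne0]$, via $T_i\mapsto\bar t_i$. Hence the completion of $K$ is $\kappa((t))$, with a coefficient field containing $k$ and the $t_i$ for $i\neq0$. Moreover $O_K/\fm^n$ is formally \'etale over $k[T_i\,;\,i\in I]/(T_0^n)$. This gives the following lifting property.

\medskip\noindent
(L) Let $R$ be a $k$-algebra, complete with respect to an ideal $J$. Let $\bar f\colon O_K\to R/J$ be a $k$-homomorphism with $\bar f(t)$ nilpotent, and let $c_i\in R$ lift $\bar f(t_i)$. Then $\bar f$ has a unique lifting $f\colon O_K\to R$ over $k$ with $f(t_i)=c_i$.

\medskip\noindent
For a pair $(x,y)$ we write $u_i=y(t_i)/x(t_i)-1$.
\end{para}

\begin{lem}\label{pairs}
{\rm(1)} For fixed $x$, the map $y\mapsto(u_i)$ is a bijection from the set of $y$ with $d(x,y)>0$ to the set of families with $\inf_i\nu(u_i)>0$. For such $y$,
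$$d(x,y)=\inf_i\nu(u_i),\qquad \inf_{a\in O_K}\nu(y(a)-x(a))=\inf_i\nu(y(t_i)-x(t_i)).$$

{\rm(2)} Let $K'\supset K$ and $k'\supset k$ be as in \ref{conv}, with $v_{K'}|_K=v_K$. Assume that $(t_i)$ is also a system of coordinates for $K'/k'$. Then $s(\phe)$ and $s^\flat(\phe)$ are the same for $K/k$ and for $K'/k'$.
\end{lem}

\begin{proof}
For (1), apply (L) to $R=O_\Lambda$, to the reduction of $x$, and to the principal ideals $J\ne O_\Lambda$ which contain all $x(t_i)u_i$. Then use that every element of $K^\times$ is a unit times a power of $t$.

For (2), note that $x$ extends to $K'$ after enlarging $\Lambda$. By (1), the pairs for $K/k$ with given $(u_i)$ are then exactly the restrictions of the pairs for $K'/k'$ with the same $(u_i)$.
\end{proof}

\section{Modulus}

\begin{para}\label{def}
Let $X$ be a normal variety with function field $K$, let $G$ be an algebraic group, and let $\phe\colon X\to G$ be a rational map. Let $v$ be a point of codimension one. If its residue field is separable over $k$, we give $K$ the valuation defined by $v$ and put
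$$\modu_v(\phe)=\begin{cases}0&\text{if }\phe\in G(\sO_{X,v}),\\ 1+s_K(\phe)&\text{otherwise.}\end{cases}$$
The remaining points occur only for imperfect $k$, and we treat them by base change. Let $X'$ be the normalization of $(X\otimes_kk^{\rm perf})_\red$, let $v'$ be the point above $v$, and let $e$ be its ramification index, a power of $p$. Put $\modu_v(\phe)=\modu_{v'}(\phe)/e$. By Lemma~\ref{pairs}~(2), this formula also holds at the points with separable residue field. The \emph{modulus} of $\phe$ is $\modu(\phe)=\sum_v\modu_v(\phe)\,v$.
\end{para}

\begin{thm}\label{thmA}
Let $k$ be any field and $G$ any algebraic group over $k$.

{\rm(1)} The modulus is an effective divisor with coefficients in $\Z[1/p]$. Its components are the points of codimension one at which $\phe$ is not defined.

{\rm(2)} For a homomorphism $h\colon G\to G'$ we have $\modu(h\circ\phe)\le\modu(\phe)$. Equality holds for all $X$ and $\phe$ if and only if the kernel of $h$ is proper.

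{\rm(3)} If $k$ is perfect and $G$ is smooth, connected and commutative, then $\modu(\phe)$ is the modulus of Kato and Russell. In their definition, the embedding in a sum of Witt vector groups may be replaced by any homomorphism with finite kernel.
\end{thm}

Parts (1) and (2) are proved in \S4 and part (3) in \S6. Note that the recipe of \cite{KR}, applied directly over an imperfect field, does depend on the embedding. For $a\in k\setminus k^p$, the elements $t^{-p}$ and $at^{-p}$ of $k((t))$ have levels $1$ and $p$ in their filtration $\fil^F$.

In the rest of this section $p>1$.

\begin{thm}\label{thmB}
Let $K$ be as in \ref{conv}, let $\phe\in G(K)$, and let $\bar\phe$ be its image in $G/C$, where $C$ is a central closed subgroup scheme. If the denominator $N$ of $s(\phe)$ is greater than $1$, then
$$s(\phe)\le\Bigl(1+\frac1N\Bigr)s(\bar\phe).$$
Equality occurs for every power $N>1$ of $p$.
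\end{thm}

\begin{para}\label{H}
For $0\le m\le n$, let $H_{m,n}$ be the affine space with coordinates $a$ and $z_j$ ($m<j\le n$), endowed with the group law
$$(a,(z_j))\cdot(a',(z'_j))=\bigl(a+a',\,(z_j+z'_j+a\,a'^{\,p^j})\bigr).$$
In particular $H_{m,m}=\Ga$. A homomorphism to $G$ is called central if its image lies in the centre of $G$.
\end{para}

\begin{thm}\label{thmC}
Let $k$ be algebraically closed, let $G$ be smooth and connected, and let $m\ge0$. The following are equivalent.

{\rm(i)} The divisor $p^m\modu(\phe)$ has integer coefficients for all $X$ and all $\phe\colon X\to G$.

{\rm(ii)} The same holds for $X=\mathbb P^1$.

{\rm(iii)} For all $n\ge m$, every homomorphism $H_{m,n}\to G$ is central.
\end{thm}

\begin{cor}\label{corC}
Let $k$ and $G$ be as in Thm.~\ref{thmC}.

{\rm(1)} Let $p$ be odd. All rational maps to $G$ have a modulus with integer coefficients if and only if every smooth connected subgroup of $G$ of exponent $p$ is central.

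{\rm(2)} The denominators of the moduli of rational maps to $G$ are bounded if and only if every homomorphism $\Ga\to G$ is central.
\end{cor}

The last three statements are proved in \S8. The hypothesis on $G$ costs nothing, since by \ref{reduce} slopes are computed in a smooth connected subgroup.

\begin{para}
The denominators are unbounded for $\GL_n$ ($n\ge2$) and for the Heisenberg group. For an example in the other direction, let $p$ be odd and give $W_2\times W_2\times\Ga$ the group law
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a_0b'_0),$$
where the index $0$ denotes the projection $W_2\to\Ga$. A point of order $p$ has $a_0=b_0=0$, so it is central. Hence all moduli are integral for this non-commutative group.
\end{para}

\section{Homomorphisms and Taylor expansions}

\begin{prop}\label{funct}
Let $\phe\in G(K)$.

{\rm(1)} We have $s(\phe g)=s(\phe)$ for $g\in G(O_K)$.

{\rm(2)} For a homomorphism $h\colon G\to G'$ we have $s(h\phe)\le s(\phe)$. If the kernel of $h$ is proper, then equality holds, and $h\phe$ is integral if and only if $\phe$ is.
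\end{prop}

\begin{proof}
Replacing $\phe$ by $\phe g$ replaces $\Phi$ by $x(g)^{-1}\Phi\,y(g)$, and replacing $\phe$ by $h\phe$ replaces $\Phi$ by $h(\Phi)$. If the kernel is proper, then $h$ is a proper morphism, and the valuative criterion applies.
\end{proof}

\begin{para}\label{reduce}
We explain how to pass from $G$ to $\GL_n$. Let $\kappa_1$ be a separable closure of a compositum $\kappa\bar k$, and let $K_1=\kappa_1((t))\supset K$. As $\kappa\otimes_k\bar k$ is reduced of dimension $0$, the field $\kappa\bar k$ is a localization of it. So $(t_i)$ is a system of coordinates for $K_1/\bar k$, and Lemma~\ref{pairs}~(2) applies.

Let $L$ be the largest smooth connected affine subgroup of $G_{\bar k}$. By Chevalley's theorem, $(G_{\bar k})_\red/L$ is proper. The quotient map is smooth and surjective, and $O_{K_1}$ is strictly henselian. Therefore
$$\phe=\phe_1g,\qquad \phe_1\in L(K_1),\quad g\in G(O_{K_1}).$$
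Choose a closed embedding $L\subset\GL_n$. For a pair with $d(x,y)>0$, extended to $K_1$, the points $x(g)$ and $y(g)$ have the same reduction. So $\Phi(x,y)$ is integral, or integral with reduction $1$, if and only if the same is true for $\phe_1\in\GL_n(K_1)$.
\end{para}

\begin{para}\label{taylor}
Assume that $K$ is complete. Apply (L) to the rings $O_K[U_i\,;\,i\in I]/(t,U_i\,;\,i\in I)^n$, with $J=(U_i)$, and pass to the limit. We obtain a ring homomorphism
$$a\mapsto\sum_\alpha D_\alpha(a)U^\alpha,\qquad t_i\mapsto t_i(1+U_i),$$
which extends from $O_K$ to $K$. Here $\alpha$ runs over the multi-indices of finite support, and $D_\alpha$ is $t^\alpha=\prod t_i^{\alpha_i}$ times the Hasse derivative of order $\alpha$. For each $r>0$, only finitely many of the numbers $v_K(D_\alpha a)+r|\alpha|$ lie below a given bound. By the uniqueness in (L), we have $y(a)=\sum x(D_\alpha a)u^\alpha$ for every pair with $d(x,y)>0$.

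For $\phe\in\GL_n(K)$ it follows that
\begin{equation}\label{series}
\Phi(x,y)=\sum_\alpha x(A_\alpha)\,u^\alpha,\qquad A_\alpha=\phe^{-1}D_\alpha(\phe),\quad A_0=1.
\end{equation}
The determinant of $\Phi(x,y)$ is a unit, so $\Phi(x,y)$ is integral if and only if its entries are. The valuation of a matrix is the least valuation of its entries. We write $A_{i,a}$ for $A_\alpha$ when $\alpha_i=a$ and the other components of $\alpha$ vanish.

Call a pair with $d(x,y)>0$ \emph{generic} if the $u_i$ are non-zero and their leading terms in the graded ring $\gr\Lambda$ are algebraically independent over $\gr K=\kappa[t^{\pm1}]$. For a generic pair, the valuation of \eqref{series} is the least valuation of its terms. Gauss valuations give generic pairs with prescribed values $\nu(u_i)$. A generic pair remains generic when extended to $K_1$, because $\kappa_1/\kappa$ is algebraic.
\end{para}

\begin{prop}\label{partial}
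Let $\phe\in G(K)$. There are numbers $s_i\ge0$ in $\Z[1/p]$, for $i\in I$, with the following properties.

{\rm(1)} If $d(x,y)>0$ and $\nu(u_i)\ge s_i$ for all $i$, then $\Phi(x,y)$ is integral. For generic pairs the converse holds.

{\rm(2)} We have $s(\phe)=\max_is_i$ and $s^\flat(\phe)=\max\{s(\phe),1+s_0\}$.

{\rm(3)} If $d(x,y)>s(\phe)$, the reduction of $\Phi(x,y)$ is $1$.

{\rm(4)} If $G=\GL_n$, then
$$s_i=\max\Bigl\{0,\ \sup_{a\ge1}\frac{-v_K(A_{i,a})}{a}\Bigr\}=\max\Bigl\{0,\ \sup_{j\ge0}\frac{-v_K(A_{i,p^j})}{p^j}\Bigr\}.$$
\end{prop}

\begin{proof}
By \ref{reduce} we may assume that $K$ is complete and $G=\GL_n$. Define $s_i$ by the first formula in (4). By the finiteness noted in \ref{taylor}, this supremum is attained if it is positive, and so is $\sup_is_i$.

If only one $u_i$ is non-zero, the first assertion of (1) follows from \eqref{series}. If finitely many are non-zero, change one coordinate at a time and use \eqref{coc}. In general only finitely many terms of \eqref{series} can be non-integral, and we may set the variables which do not occur in them equal to $0$. The converse for generic pairs is clear from \eqref{series}.

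Part (2) follows from (1) and Lemma~\ref{pairs}. For (3), choose $r$ with $s(\phe)<r<d(x,y)$. A generic pair with all $\nu(u_i)=r$ shows that $v_K(A_\alpha)+r|\alpha|\ge0$ for all $\alpha$. Hence the terms of \eqref{series} with $\alpha\ne0$ have positive valuation.

Finally, suppose $s_i>0$, and choose $\varpi\in\Lambda$ with $\nu(\varpi)=s_i$. Consider the pairs with $u_i\in\varpi O_\Lambda$ and $u_j=0$ for $j\neq i$. The reduction of $\Phi$ is a non-constant polynomial $\chi(\xi)=1+\sum_{a\ge1}B_a\xi^a$ in the residue class $\xi$ of $u_i/\varpi$, where $B_a$ is the reduction of $x(A_{i,a})\varpi^a$. The $B_a$ do not change when $x$ is replaced by $y$, since $d(x,y)>0$. So \eqref{coc} gives $\chi(\xi+\xi')=\chi(\xi)\chi(\xi')$. The non-constant term of lowest degree is therefore additive, and its degree $a$ is a power of $p$. Since $s_i=-v_K(A_{i,a})/a$, this proves (4) and shows that $s_i\in\Z[1/p]$.
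\end{proof}

For affine $G$, Prop.~\ref{funct} and Prop.~\ref{partial} (2), (4) compute the modulus in any representation with finite kernel. In characteristic $0$ the slope is the order of the pole of $\phe^{-1}d\phe$ as a logarithmic form.

\begin{para}
Proof of Thm.~\ref{thmA} (1), (2). The two propositions give everything except the necessity of a proper kernel. If the kernel is not proper, it contains $\Ga$ or $\Gm$ over a finite extension $k'$ of $k$. This gives a rational map $\phe\colon\mathbb P^1_{k'}\to G$ which is not defined at $\infty$, while $h\circ\phe$ is constant. \qed
\end{para}

\section{Extension of local fields and the slopes}

\begin{para}
A \emph{test field of index $e$} is a field $K'=k'((\pi))$, with $k'\supset k$ algebraically closed, together with a $k$-embedding $K\to K'$ such that $v_{K'}|_K=e\,v_K$. Slopes over $K'$ are formed relative to $k'$. If $k$ is perfect and $p>1$, Lemma~\ref{pairs}~(2) shows that every extension with perfect residue field, as in \cite[8.5]{KR}, gives the same slopes as some test field. The generic test field below is modelled on the one in \cite[\S8]{KR}; see also \cite{Bo}.
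\end{para}

\begin{thm}\label{thmD}
Write $e=qe'$ with $q$ a power of $p$ and $e'$ prime to $p$. For $\phe\in G(K)$, the maximum of $s_{K'}(\phe)$ over the test fields of index $e$ is
$$M_e=\max\{e'(s^\flat(\phe)-1),\ e\,s(\phe)-1\}.$$
It is attained at a test field which does not depend on $G$ or $\phe$.
\end{thm}

\begin{proof}
Put $s=s(\phe)$. By Prop.~\ref{partial}~(2) and the inequality $e'(s-1)\le es-1$, we have $M_e=\max\{e's_0,\,es-1\}$.

Let $(x,y)$ be a pair for $K'/k'$ with $y(\pi)=x(\pi)(1+w)$ and $\nu(w)=\rho>0$. Its restriction to $K$ is a pair for the valuation $\nu/e$. Every unit $a$ of $O_{K'}$ satisfies $\nu(y(a)/x(a)-1)\ge\rho+1$, and $\nu((1+w)^e-1)=q\rho$. Hence
\begin{equation}\label{ineq}
\nu(u_0)\ge\min\{q\rho,\rho+1\},\qquad \nu(u_i)\ge\rho+1\quad(i\ne0).
\end{equation}
By Prop.~\ref{partial}~(1), $\Phi(x,y)$ is integral if $\rho\ge M_e$. So $s_{K'}(\phe)\le M_e$.

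Now let $k'$ be an algebraic closure of $\kappa(T_i\,;\,i\in I)$. By (L) there is an embedding $K\to k'((\pi))$, inducing the inclusion $\kappa\subset k'$, with
$$t\mapsto\pi^e(1+T_0\pi),\qquad t_i\mapsto\bar t_i(1+T_i\pi)\quad(i\ne0).$$
Take a generic pair for $K'$ with $\nu(w)=\rho$. The leading term of $u_i$ is $T_i\pi w$ for $i\ne0$. That of $u_0$ is $e'w^q$, or $T_0\pi w$, or their sum. These are algebraically independent over $\kappa[\pi^{\pm e}]$. So the restricted pair is generic, and \eqref{ineq} consists of equalities. By Prop.~\ref{partial}~(1), $\Phi(x,y)$ is integral only if $\rho\ge M_e$.
\end{proof}

\begin{para}\label{large}
In particular $e\,s(\phe)-1\le M_e\le e\,s(\phe)$ and $M_1=s^\flat(\phe)-1$. These two statements extend \cite[Thms.~8.6 and 8.7]{KR} from $W_n$ to all groups. If $e$ is large and prime to $p$, then $M_e$ equals $e\,s(\phe)$ or $e\,s(\phe)-1$. In that case $M_e$ has the same denominator as $s(\phe)$.
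\end{para}

\section{Commutative groups}

In this section $G$ is commutative and written additively. Until \ref{compare} we assume that $p>1$ and that $\kappa\otimes_k\bar k$ is a field. Then $K\otimes_k\bar k$ is a discrete valuation field with the same coordinates as $K$. Witt vectors are written $(a_0,\dots,a_{n-1})$, and $[a]=(a,0,\dots,0)$.

\begin{para}
Let $\Hom(W,G)$ be the union of the groups $\Hom_k(W_n,G)$ along the projections $W_{n+1}\to W_n$. For $h\ne0$ let $\ell(h)$ be the least $n$ such that $h$ is defined on $W_n$. Then $\bar h=h\circ V^{\ell(h)-1}\colon\Ga\to G$ is non-zero.

Choose $C_0\subset O_K$ lifting a $k$-basis of $\kappa$, and $C_1\subset O_K$ lifting a $k$-basis of $\kappa/k\kappa^p$. Let $B$ be the set of elements $ct^{-j}$ with $j\ge1$, where $c\in C_0$ if $p\nmid j$ and $c\in C_1$ if $p\mid j$. For $\beta\in B$ put $j(\beta)=-v_K(\beta)$. These choices remain admissible over $\bar k$.
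\end{para}

\begin{thm}\label{thmE}
Every $\phe\in G(K)$ can be written uniquely as a finite sum
$$\phe=g+\lambda(t)+\sum_{\beta\in B}h_\beta([\beta])$$
with $g\in G(O_K)$, $\lambda\in\Hom_k(\Gm,G)$ and $h_\beta\in\Hom(W,G)$. We have
$$s(\phe)=\max\{p^{\ell(h_\beta)-1}j(\beta)\mid h_\beta\ne0\},$$
where the maximum of the empty set is $0$.
\end{thm}

For $\kappa=k=\bar k$ this is the classical structure of the local generalized Jacobian \cite[Ch.~V]{Se}, \cite{CC}. For $G=W_n$ it is close to \cite[\S4]{KR}, from which we take the use of the Cartier operator in the next lemma.

For $m\ge1$ let $E_m=\Omega^1_{O_K/k}(\log)\otimes_{O_K}\fm^{-m}/\fm^{1-m}$. It is a $\kappa$-vector space with basis $t^{-m}d\log t_i$. Let $B_m$ be the set of $\beta\in B$ such that $q(\beta)=m/j(\beta)$ is a power of $p$, possibly $1$. For $\beta\in B_m$ put $\omega_\beta=\beta^{q(\beta)}d\log\beta\in E_m$.

\begin{lem}\label{basis}
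Let $k=\bar k$. The $\beta^{q(\beta)}$ with $\beta\in B_m$ form a $k$-basis of $\fm^{-m}/\fm^{1-m}$, and the $\omega_\beta$ are linearly independent over $k$.
\end{lem}

\begin{proof}
Let $p^a$ be the largest power of $p$ dividing $m$. The $p^i$-th powers of $C_1$ give a basis of $\kappa^{p^i}/\kappa^{p^{i+1}}$, and the $p^a$-th powers of $C_0$ give a basis of $\kappa^{p^a}$. This proves the first assertion.

Under the identification $E_m\cong\Omega^1_\kappa\oplus\kappa$ defined by $t$, an element $\beta=ct^{-j}$ with $q(\beta)=q$ has $\omega_\beta=(\bar c^{\,q-1}d\bar c,\,-j\bar c^{\,q})$. Suppose $\sum\lambda_\beta\omega_\beta=0$. The second component shows that $\lambda_\beta=0$ if $p\nmid j(\beta)$. If some coefficient is non-zero, let $q=p^i$ be the largest value of $q(\beta)$ with $\lambda_\beta\ne0$. Apply the Cartier operator $i$ times to the first component. This gives $\sum\lambda_\beta^{1/q}d\bar c=0$, where the sum is over the $\beta$ with $q(\beta)=q$. Then $\sum\lambda_\beta^{1/q}\bar c\in\kappa^p$, contrary to the choice of $C_1$.
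\end{proof}

\begin{para}\label{witt}
A pair with $d(x,y)\ge m$ defines a $\kappa$-linear map $\xi$ from $E_m$ to the residue field of $\Lambda$. It sends $f\,d\log a$ to the residue class of $x(f)(y(a)/x(a)-1)$. By Lemma~\ref{pairs}~(1), every $\kappa$-linear map occurs.

Comparing ghost components modulo $w^2$ gives $[1+w]-[1]=(Q_0(w),Q_1(w),\dots)$ with $Q_i\in w+w^2\Z[w]$. Hence for $f\in K^\times$ and $w=y(f)/x(f)-1$,
$$[y(f)]-[x(f)]=\bigl(x(f)^{p^i}Q_i(w)\bigr)_{0\le i<n}\quad\text{in }W_n(\Lambda).$$
If $p^{n-1}v_K(f)\ge-m$, this vector is integral, and its reduction is
\begin{equation}\label{redwitt}
V^{n-1}\xi\bigl(f^{p^{n-1}}d\log f\bigr).
\end{equation}
The reduction vanishes if $p^{n-1}v_K(f)>-m$.
\end{para}

\begin{para}\label{pfE}
Proof of Thm.~\ref{thmE}. We first compute the slope of a sum of the given form. We may assume $k=\bar k$. The point $\Phi$ is additive in $\phe$. When $d(x,y)>0$, the terms $g$ and $\lambda(t)$ contribute integral points with reduction $0$. So we may assume that the maximum $m$ in the theorem is positive. By \ref{witt}, we have $s(\phe)\le m$, and for $d(x,y)\ge m$ the reduction of $\Phi(x,y)$ is
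\begin{equation}\label{char}
\sum_\beta\bar h_\beta\bigl(\xi(\omega_\beta)\bigr),
\end{equation}
where $\beta$ runs over the elements at which the maximum is attained.

The images of these $\bar h_\beta$ generate a non-zero smooth connected unipotent group, which has a surjection $f$ onto $\Ga$. Write $f\bar h_\beta(X)=\sum_i(\lambda_{\beta i}X)^{p^i}$, with the $\lambda_{\beta i}\in k$ not all zero. Then $f$ sends \eqref{char} to
$$\sum_i\xi\Bigl(\sum_\beta\lambda_{\beta i}\omega_\beta\Bigr)^{p^i}.$$
By Lemma~\ref{basis}, one of the inner sums is non-zero. Choose $\xi$ not vanishing on it. On the scalar multiples of $\xi$ the expression is a non-zero polynomial, so \eqref{char} is not identically zero. Prop.~\ref{partial}~(3) now gives $s(\phe)=m$.

Uniqueness follows. If the sum is $0$, its slope is $0$, so all $h_\beta$ vanish and $\lambda(t)$ is integral. A non-zero $\lambda$ has finite kernel, so $\lambda=0$ by Prop.~\ref{funct}~(2).

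Uniqueness has the following consequence. Suppose that $G$ is a closed subgroup of a commutative group $G'$, and that $\phe\in G(K)$ has a decomposition in $G'$. Then each term vanishes in $G'/G$, so it is a decomposition in $G$.

We now prove existence, first for $k=\bar k$. It is clear for $\Gm$, and for $\Ga$ it follows from Lemma~\ref{basis}. For $W_n$, use induction and the exact sequence $0\to W_{n-1}\to W_n\to\Ga\to0$; the endomorphism $aF^i$ of $\Ga$ lifts to $[a]F^i$. The group $L$ of \ref{reduce} embeds in a product of copies of $\Gm$ and $W_n$ \cite[V, \S1, 2.5]{DG}, so existence holds for $L$. Finally $G(K)=L(K)+G(O_K)$, because $G_\red/L$ is proper and $L$-torsors over the local ring $O_K$ are trivial.

For general $k$, the decomposition over $\bar k$ is defined over a finite extension $k'$. It is therefore a decomposition over $k$ in the Weil restriction of $G_{k'}$, which contains $G$ as a closed subgroup. \qed
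\end{para}

Put $\fil_mG(K)=\{\phe\mid s(\phe)\le m\}$ for integers $m\ge0$. For $m\ge1$, the \emph{characteristic form} of $\phe\in\fil_mG(K)$ is the reduction of $\Phi(x,y)$, regarded as a function of $\xi$. The theorem and its proof give the following.

\begin{cor}\label{graded}
{\rm(1)} Let $n(\beta,m)$ be the number of $i\ge0$ with $p^ij(\beta)\le m$. Functorially in $G$,
$$\fil_mG(K)\cong G(O_K)\oplus\Hom_k(\Gm,G)\oplus\bigoplus_{\beta\in B}\Hom_k(W_{n(\beta,m)},G).$$

{\rm(2)} For $m\ge1$, the characteristic form is an isomorphism from $\fil_mG(K)/\fil_{m-1}G(K)$ onto the group of finite sums
$$\xi\mapsto\sum_{\beta\in B_m}\chi_\beta(\xi(\omega_\beta)),$$
where $\chi_\beta\colon\Ga\to G$ is a homomorphism which extends along $V^{n-1}\colon\Ga\to W_n$ for $n=n(\beta,m)$. The $\chi_\beta$ are determined by the sum.
\end{cor}

\begin{para}\label{compare}
Proof of Thm.~\ref{thmA} (3). By Lemma~\ref{pairs}~(2) we may assume $k=\bar k$. The modulus of \cite[3.2]{KR} is defined by writing $\phe=\phe_1+g$ with $\phe_1\in L(K)$ and $g$ integral, and embedding $L$ in a product of copies of $\Gm$ and of groups $W_n$ ($\Ga$ if $p=1$). The slope in a product is the maximum of the slopes of the components, and all slopes in $\Gm$ vanish. By Prop.~\ref{funct}, it remains to treat $W_n$ and $\Ga$.

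If $p=1$, Prop.~\ref{partial}~(4) gives $s(f)=\max\{0,-v_K(f)\}$ for $f\in\Ga(K)$, as required.

If $p>1$, we must show that $\{\phe\mid s(\phe)\le m\}$ is the group $\fil^F_mW_n(K)$ of \cite[2.2]{KR}. That group is generated by the elements $F^iV^{n-l}[f]$ with $i\ge0$, $1\le l\le n$ and $p^{l-1}v_K(f)\ge-m$. These have slope at most $m$ by \ref{witt}.

Conversely, a homomorphism $W_\ell\to W_n$ is a sum of maps $V^{n-l}[a]F^i$, each preceded by the projection to $W_l$, with $a\in k$ and $l\le\min\{\ell,n\}$. Such a map sends $[\beta]$ to $F^iV^{n-l}[a^{1/p^i}\beta]$. This lies in $\fil^F_mW_n(K)$ if $p^{\ell-1}j(\beta)\le m$. Since $W_n(O_K)\subset\fil^F_mW_n(K)$, Thm.~\ref{thmE} completes the proof. \qed
\end{para}

\section{Approximate cocycles}

In this section $k$ is algebraically closed, $p>1$, and $K=k((t))$.

\begin{para}\label{weights}
Let $S_1=k[[t,u]][t^{-1}]$ and $S_2=k[[t,u,w]][t^{-1}]$. For $\rho>0$, give the monomial $t^iu^aw^b$ the weight $i+\rho(a+b)$. Let $S_1(\rho)$ and $S_2(\rho)$ be the subrings of series all of whose monomials have weight $\ge0$. Keeping the monomials of weight $0$ and substituting $t=1$, $u=\xi$, $w=\xi'$ defines ring homomorphisms
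$$\rd_\rho\colon S_1(\rho)\to k[\xi],\qquad \rd_\rho\colon S_2(\rho)\to k[\xi,\xi'].$$
The three substitutions
$$f\mapsto f(t,u),\qquad f(t(1+u),w),\qquad f(t,u+w+uw)$$
map $S_1(\rho)$ to $S_2(\rho)$. On reductions they induce $\xi\mapsto\xi$, $\xi'$ and $\xi+\xi'$ respectively.

Let $G$ be affine, and let $\psi\in G(S_1)$ be equal to $1$ at $u=0$. Let $s(\psi)$ be the infimum of the $\rho>0$ with $\psi\in G(S_1(\rho))$. Embed $G$ in an affine space with $1$ at the origin. Then $s(\psi)$ is the largest of $0$ and the numbers $\mu/a$ such that $t^{-\mu}u^a$ occurs in a coordinate of $\psi$. Hence, for $\rho>0$ with $\rho\ge s(\psi)$, we have $\psi\in G(S_1(\rho))$, and
$$s(\psi)=\rho\iff\rd_\rho\psi\ne1.$$

For $\phe\in G(K)$ we now write $\Phi=\phe(t)^{-1}\phe(t(1+u))\in G(S_1)$. By Prop.~\ref{partial}~(4) we have $s(\Phi)=s(\phe)$. Moreover
\begin{equation}\label{coc2}
\Phi(t,u)\,\Phi(t(1+u),w)=\Phi(t,u+w+uw).
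\end{equation}
So if $r=s(\phe)>0$, then $\rd_r\Phi$ is a non-trivial homomorphism $\Ga\to G$.
\end{para}

\begin{para}
Let $Z$ be a smooth connected commutative unipotent group, embedded in $W_n^l$. A homomorphism $\Ga\to Z$ takes values in $(V^{n-1}\Ga)^l$, where it is given by additive polynomials. For $\zeta\in Z(S_1)$ vanishing at $u=0$, put
$$\partial\zeta=\zeta(t,u)+\zeta(t(1+u),w)-\zeta(t,u+w+uw).$$
We call $\zeta$ a \emph{$\rho$-cocycle} if $\partial\zeta\in Z(S_2(\rho))$.
\end{para}

\begin{lem}\label{key}
Let $\zeta$ be a $\rho$-cocycle with $r=s(\zeta)>\rho$, and let $N$ be the denominator of $r$.

{\rm(1)} The number $N$ is a power of $p$, and $\rd_r\zeta=h(\xi^N)$ for a non-zero homomorphism $h\colon\Ga\to Z$.

{\rm(2)} If $N>1$, then $r\le(1+1/N)\rho$.
\end{lem}

\begin{proof}
(1) Since $r>\rho$ and $\partial\zeta$ vanishes at $u=w=0$, we have $\rd_r\partial\zeta=0$. So $\rd_r\zeta$ is a non-zero homomorphism. Its coordinates are additive polynomials in which only exponents $a$ with $ra\in\Z$ occur. This proves (1).

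(2) Passing to a component of slope $r$, we may assume $Z=W_n$. Let $S$ be $S_1$ or $S_2$, and let $\tilde S$ be the corresponding ring with coefficients in $W_n(k)$. As in \cite[6.5]{KR}, we use the additive map
$$\gamma\colon W_n(S)\to\tilde S,\qquad(a_0,\dots,a_{n-1})\mapsto\sum_ip^i\,\tilde a_i^{\,p^{n-1-i}},$$
where $\tilde a_i$ is any lifting of $a_i$. It commutes with the three substitutions.

For any $\rho'>0$, a vector lies in $W_n(S(\rho'))$ if and only if its image lies in $\tilde S(\rho')$. For ``only if'', lift monomial by monomial. For ``if'', suppose that $a_0,\dots,a_{i-1}$ lie in $S(\rho')$, and subtract their contributions. Reading the remainder modulo $p^{i+1}$ shows that $a_i^{p^{n-1-i}}$ lies in $S(\rho')$, and hence so does $a_i$.

Write $\gamma(\zeta)=\sum_{b\ge1}z_bu^b$ with $z_b\in W_n(k)((t))$. The order of $z_b$ in $t$ is at least $-rb$, with equality for some $b$. Fix such a $b$, put $\mu=rb$, and let $a$ be the largest power of $p$ dividing $\mu$. The numerator of $r$ is prime to $p$, so $aN$ divides $b$.

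Subtract from $\gamma(\partial\zeta)$ the series obtained by exchanging $u$ and $w$. The difference lies in $\tilde S_2(\rho)$. Its coefficient of $u^aw^b$ is
$$D_az_b-D_bz_a,\qquad\text{where }D_a(t^j)=\binom ja t^j.$$
Since $\binom{-\mu}{a}$ is prime to $p$, the first term has order exactly $-\mu$. The second has order at least $-ra>-\mu$. Therefore
$$rb=\mu\le\rho(a+b)\le\rho\,b\,(1+1/N).\qedhere$$
\end{proof}

\begin{lem}\label{shape}
Let $\zeta$ be a $\rho$-cocycle with $s(\zeta)<p\rho$. Then
$$\rd_\rho\partial\zeta=\eta(\xi)+\eta(\xi')-\eta(\xi+\xi')+\sum_jh_j(\xi\,\xi'^{\,p^j}).$$
Here $\eta\colon\mathbb A^1\to Z$ is a morphism, the $h_j\colon\Ga\to Z$ are homomorphisms, and $j$ runs over finitely many integers $j\ge1$ with $(1+p^{-j})\rho\le s(\zeta)$.
\end{lem}

\begin{proof}
If $s(\zeta)\le\rho$, take $\eta=\rd_\rho\zeta$ and the empty sum. Otherwise let $r$, $N$ and $h$ be as in Lemma~\ref{key}, and put $\mu=rN$. We construct a $\rho$-cocycle $f$ with values in $\Ga$ such that $f\in S_1(r)$ and $\rd_rf=\xi^N$.

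If $N>1$, take $f=t^{-\mu}u^N$. Then
$$\partial f=t^{-\mu}w^N\bigl((1+u)^{-\mu}-1-u^N\bigr)=-\mu\,t^{-\mu}uw^N+\cdots,$$
where the dots stand for terms of higher degree in $u$. By Lemma~\ref{key}~(2), $f$ is a $\rho$-cocycle. The reduction $\rd_\rho\partial f$ is $-\mu\,\xi\xi'^{\,N}$ if $r=(1+1/N)\rho$, and $0$ otherwise.

If $N=1$, let $P(u)$ be the part of degree less than $p$ of the series $((1+u)^{-\mu}-1)/(-\mu)$. Its coefficients are $p$-integral. Take $f=t^{-\mu}P(u)$. Over $\mathbb Q$, the operator $\partial$ kills $t^{-\mu}((1+u)^{-\mu}-1)$. So $\partial f$ is $t^{-\mu}$ times a series in $u,w$ with terms of degree at least $p$. As $\mu=r<p\rho$, we see that $f$ is a $\rho$-cocycle and that $\rd_\rho\partial f=0$.

In both cases $\zeta'=\zeta-h(f)$ is a $\rho$-cocycle with $s(\zeta')<r$, and $\rd_\rho\partial(\zeta-\zeta')$ has the required form. We repeat the process with $\zeta'$.

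It remains to see that the process stops. Subtracting $h(f)$ changes only the last Witt coordinate of each component. If $X^{p^i}$ occurs in a component of $h$, then $t^{-\mu p^i}u^{Np^i}$ already occurs in the corresponding coordinate of $\zeta$. So the order of the pole in $t$ of the coordinates does not increase. With this order bounded, only finitely many slopes greater than $\rho$ are possible.
\end{proof}

\section{Denominators of the modulus}

In this section $p>1$.

\begin{para}\label{setup}
Let $k$ be algebraically closed, let $G$ be smooth, connected and affine, and let $\phe\in G(k((t)))$. Let $Z$ be the largest smooth connected unipotent subgroup of the centre $Z(G)$, and put $\bar G=G/Z$. Let $\bar\Phi$ be the image of $\Phi$ in $\bar G(S_1)$, and put $r=s(\Phi)$ and $\bar r=s(\bar\Phi)$.

The number $\bar r$ is also the slope of the image of $\phe$ in $G/Z(G)$. Otherwise $\rd_{\bar r}\bar\Phi$ would be a non-trivial homomorphism $\Ga\to Z(G)/Z$. This is impossible, since the reduced neutral component of $Z(G)/Z$ is a torus.

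As $\bar G$ is affine and $Z$ is a successive extension of copies of $\Ga$, the morphism $G\to\bar G$ has a section $\sigma$ with $\sigma(1)=1$. Define $c\colon\bar G\times\bar G\to Z$ by $\sigma(a)\sigma(b)=\sigma(ab)\,c(a,b)$. Write $\Phi=\sigma(\bar\Phi)\,\zeta$ with $\zeta\in Z(S_1)$. Then $r=\max\{\bar r,s(\zeta)\}$, and \eqref{coc2} gives
\begin{equation}\label{dz}
\partial\zeta=-c\bigl(\bar\Phi(t,u),\,\bar\Phi(t(1+u),w)\bigr).
\end{equation}
So $\zeta$ is a $\rho$-cocycle for every $\rho>0$ with $\rho\ge\bar r$.
\end{para}

\begin{para}\label{pfB}
Proof of the inequality in Thm.~\ref{thmB}. Consider first the situation of \ref{setup}, with $C=Z(G)$. If $r=\bar r$ there is nothing to prove. Otherwise $r=s(\zeta)$, and we apply Lemma~\ref{key}~(2) with $\rho$ decreasing to $\bar r$.

In general, write $\phe=\phe_1g$ as in \ref{reduce}, and let $\bar\phe_1$ be the image of $\phe_1$ in $L/Z(L)$. The group $L/(L\cap C)$ is closed in $G_{\bar k}/C_{\bar k}$ and maps to $L/Z(L)$. So Prop.~\ref{funct} gives $s(\phe_1)=s(\phe)$ and $s(\bar\phe_1)\le s(\bar\phe)$.

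Let $e$ be large and prime to $p$. By \ref{large}, there is a test field $K'$ of index $e$ over which the slope of $\phe_1$ has denominator $N$ and is at least $e\,s(\phe)-1$. By the first case and \ref{large},
$$e\,s(\phe)-1\le(1+1/N)\,s_{K'}(\bar\phe_1)\le(1+1/N)\,e\,s(\bar\phe).$$
Divide by $e$ and let $e$ tend to infinity. \qed
\end{para}

\begin{para}\label{ex1}
We need two computations of slopes. In both, $k$ is algebraically closed and $G$ is affine.

Let $\theta\colon H_{m,n}\to G$ be a homomorphism, and let $\theta_j\colon\Ga\to G$ be its restriction to the $z_j$-axis. Suppose that some $\theta_j$ is non-trivial, and take the least such $j$. For $\phe=\theta(t^{-1},0)$ we have
$$\Phi=\theta\bigl(\delta,\,(-t^{-1}\delta^{p^i})_i\bigr),\qquad\delta=t^{-1}\bigl((1+u)^{-1}-1\bigr).$$
The coordinates with $i<j$ may be replaced by $0$. For $\rho=1+p^{-j}$, the series $\delta$ and the coordinates with $i>j$ have positive weight. So $\Phi\in G(S_1(\rho))$ and $\rd_\rho\Phi=\theta_j(\xi^{p^j})\ne1$. Thus
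$$s(\phe)=1+p^{-j}.$$
Take for $\theta$ the identity of $H_{j-1,j}$ and for $C$ the $z_j$-axis. Then $s(\bar\phe)=1$, which proves the last assertion of Thm.~\ref{thmB}.
\end{para}

\begin{para}\label{ex2}
Let $G\subset\GL_n$ be smooth and connected, and let $\chi\colon\Ga\to G$ be a non-central homomorphism. Write $g^{-1}\chi(X)g=1+\sum_{i\ge1}C_i(g)X^i$. Some $C_i$ is a non-constant function on $G$. Since $G$ is unirational, there is $\psi\in G(k(t))$ such that some $C_i(\psi)$ is non-constant. After a change of the coordinate $t$, it has a pole at $t=0$. Put
$$b=\max_i\frac{-v_K(C_i(\psi))}{i}>0.$$
Choose an integer $\mu>s(\psi)$ prime to $p$. For a power $q$ of $p$, let $\phe=\chi(t^{-\mu q})\psi$. Then
$$\Phi=\Bigl(1+\sum_iC_i(\psi)\,\delta^{qi}\Bigr)\cdot\psi(t)^{-1}\psi(t(1+u)),\qquad\delta=t^{-\mu}\bigl((1+u)^{-\mu}-1\bigr).$$
For $\rho=\mu+b/q$, both factors lie in $G(S_1(\rho))$. The second has reduction $1$. The first does not, because different $i$ contribute different powers of $\xi$. So $s(\phe)=\mu+b/q$. The denominators of these slopes are unbounded as $q$ grows.
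\end{para}

\begin{para}\label{pfC}
Proof of Thm.~\ref{thmC}. Let $L$ be as in \ref{reduce}. Every homomorphism $H_{m,n}\to G$ takes values in $L$. By Rosenlicht \cite{Ro} we have $G=L\cdot Z(G)$, so such a homomorphism is central in $G$ if and only if it is central in $L$.

We also note that a non-central homomorphism $H_{m,n}\to G$ over an extension field of $k$ yields one over $k$. Indeed it is defined, together with two points which witness that it is not central, over a finitely generated $k$-domain, and we specialize by the Nullstellensatz.

Clearly (i) implies (ii). Suppose that $\theta\colon H_{m,n}\to L$ is not central. If some $\theta_j$ is non-trivial, we apply \ref{ex1}. Otherwise $\theta$ factors through $\Ga$, and we apply \ref{ex2}. In both cases we obtain a rational map from $\mathbb P^1$ with a slope of denominator greater than $p^m$. So (ii) implies (iii).

Suppose finally that some slope has denominator $N>p^m$. By \ref{reduce} and \ref{large} we may enlarge $k$, replace $G$ by $L$, and assume that we are in the situation of \ref{setup}, with $r$ of denominator $N$. By Thm.~\ref{thmB} we have $\bar r>0$ and
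$$s(\zeta)\le r\le(1+1/N)\bar r<p\bar r.$$
So $\bar\chi=\rd_{\bar r}\bar\Phi$ is a non-trivial homomorphism $\Ga\to\bar G$, and Lemma~\ref{shape} applies with $\rho=\bar r$. Together with \eqref{dz} it gives
$$-c(\bar\chi(\xi),\bar\chi(\xi'))=\eta(\xi)+\eta(\xi')-\eta(\xi+\xi')+\sum_jh_j(\xi\,\xi'^{\,p^j}).$$
Every $j$ in the sum satisfies $1+p^{-j}\le1+1/N$, and hence $j>m$. The displayed identity says that, for large $n$,
$$\theta(a,(z_j))=\sigma(\bar\chi(a))\,\eta(a)\prod_jh_j(-z_j)$$
is a homomorphism $H_{m,n}\to G$. Its image is smooth, connected and unipotent. It is not contained in $Z$, because $\bar\chi\ne1$. So $\theta$ is not central, and (iii) implies (i). \qed
\end{para}

\begin{para}
Proof of Cor.~\ref{corC} (1). In $H_{m,n}$ we have
\begin{equation}\label{power}
(a,(z_j))^p=\Bigl(0,\,\Bigl(\tbinom p2a^{1+p^j}\Bigr)_j\Bigr).
\end{equation}
So $H_{0,n}$ has exponent $p$ for odd $p$, and the condition is sufficient by Thm.~\ref{thmC}.

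Conversely, let $U$ be a non-central smooth connected subgroup of exponent $p$, of least dimension. It is unipotent, so it has a smooth connected normal subgroup $U'$ with $U/U'\cong\Ga$. By minimality $U'$ is central in $G$. Being commutative and killed by $p$, it is a vector group. By the computation of $H^2(\Ga,\Ga)$ in \cite[II, \S3, 4.6]{DG}, the central extension $U$ is defined by a cocycle
$$h_0\Bigl(\frac{(a+a')^p-a^p-a'^{\,p}}{p}\Bigr)+\sum_{j=1}^nh_j(a\,a'^{\,p^j})$$
with homomorphisms $h_j\colon\Ga\to U'$. The $p$-th power of $(a,0)$ is then $h_0(-a^p)$, so $h_0=0$. We obtain a homomorphism $H_{0,n}\to U$ whose image generates $U$ together with $U'$. It is not central, and Thm.~\ref{thmC} applies. \qed
\end{para}

\begin{para}
Proof of Cor.~\ref{corC} (2). As in \ref{pfC} we may assume that $G$ is affine. The condition is necessary by \ref{ex2}. Suppose that it holds and that the denominators are unbounded. By Thm.~\ref{thmC}, for every $m$ there is a non-central homomorphism $\theta\colon H_{m,n}\to G$. We use the notation $Z$, $\bar G$, $\sigma$ of \ref{setup}.

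The $\theta_j$ are central, so they take values in the vector group $(Z[p])^0_\red$. Hence $\theta$ induces a non-trivial homomorphism $\Ga\to\bar G$. Write it as $\xi\mapsto\bar\chi(\xi^q)$, where $q$ is a power of $p$ and $\bar\chi$ has non-zero differential. Put $g_m=\sigma\circ\bar\chi\colon\mathbb A^1\to G$. Then $g_m(\xi^q)$ and $\theta(\xi,0)$ differ by a factor in $Z$, so
$$[g_m(\xi^q),g_m(\xi'^{\,q})]=\sum_{j>m}\theta_j\bigl(\xi\,\xi'^{\,p^j}-\xi^{p^j}\xi'\bigr).$$
The left side is a function of $\xi^q$ and $\xi'^{\,q}$. Comparing monomials, we find $\theta_j(X)=\theta'_j(X^q)$ for homomorphisms $\theta'_j$. Using also \eqref{power}, we obtain
\begin{align*}
[g_m(\xi),g_m(\xi')]&\equiv1\pmod{(\xi,\xi')^{p^m}}&&\text{in }G,\\
g_m(\xi)^p&\equiv1\pmod{\xi^{p^m}}&&\text{in }G/pZ.
\end{align*}

Let $k^*$ be the ultrapower of $k$ with respect to a non-principal ultrafilter on the set of $m$. It is algebraically closed. Coefficient by coefficient, the $g_m$ define a point $g\in G(k^*[[\xi]])$ with $g(0)=1$. It commutes with $g(\xi')$, its $p$-th power lies in $pZ$, and its image in $\bar G$ has non-zero derivative.

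The Zariski closure of $g$ is thus an irreducible subvariety of $G_{k^*}$ through $1$, not contained in $Z$, whose points commute with each other and have their $p$-th powers in $pZ$. Together with $Z$ it generates a smooth connected commutative group $A$ with $\dim A>\dim Z$ and $pA=pZ$. Then $A(k^*)=Z(k^*)+A[p](k^*)$. So the vector group $(A[p])^0_\red$ is not contained in $Z$. This gives a non-central homomorphism $\Ga\to G$ over $k^*$, and hence over $k$ by \ref{pfC}. This is a contradiction. \qed
\end{para}

\end{document}
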